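# A short proof that every non-zero honest elementary degree has the anti-cupping property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafer proved that below every sufficiently large honest elementary degree $\mathbf b$ there is a non-zero degree that does not cup to $\mathbf b$. We replace his self-referential construction by an explicit formula, which we verify by counting points in an interval and one induction. The proof works for every non-zero $\mathbf b$, and so answers a question of Shafer. Two supplements treat the honest $\alpha$-elementary degrees and the degrees of relative provability.

## 1. Introduction

Write $E(x)=2^x$. A function $u\colon\omega\to\omega$ is *honest* if it is nondecreasing, satisfies $u\ge E$, and has a Kalmár elementary graph. The *honest elementary degrees* are the equivalence classes of honest functions under the reducibility "$u$ is elementary in $v$". They form a lattice $\mathcal H$ whose join $\cup$ is induced by pointwise maximum and whose least element is $\mathbf 0=\deg(E)$.

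A degree $\mathbf a<\mathbf b$ *cups to* $\mathbf b$ if $\mathbf a\cup\mathbf c=\mathbf b$ for some $\mathbf c<\mathbf b$. The degree $\mathbf b$ has the *anti-cupping property* if some $\mathbf a$ with $\mathbf 0<\mathbf a<\mathbf b$ does not cup to it. Write $\mathbf b\gg\mathbf 0$ if some member of $\mathbf b$ eventually dominates every elementary function.

**Previous results.** Kristiansen [6] proved that every $\mathbf a\gg\mathbf 0$ cups to every degree above it. Kristiansen, Schlage-Puchta and Weiermann [8] asked whether every $\mathbf a>\mathbf 0$ does so. Shafer [11, Theorem 3.3 and Corollary 3.4] answered negatively by proving Theorem 1 below under the stronger hypothesis $\mathbf b\gg\mathbf 0$. He asked whether $\mathbf b>\mathbf 0$ suffices [11, Question 3.5]. I know of no other proof of his theorem and no earlier answer to his question.

**Theorem 1.** *For every $\mathbf b>\mathbf 0$ in $\mathcal H$ there is an $\mathbf a$ with $\mathbf 0<\mathbf a<\mathbf b$ such that, for all $\mathbf c\in\mathcal H$,*
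$$\mathbf a\cup\mathbf c\ge\mathbf b\quad\Longrightarrow\quad\mathbf c\ge\mathbf b .$$

**What is new.** Shafer builds a machine that maintains a changing list of possible cupping partners and runs them in parallel. It tests iterates of their joins with its own earlier values, and discards the partners that fail. One must then analyse the machine's running time and show that the list never gets stuck. Finally, distributivity of $\mathcal H$ is used to move the resulting degree below $\mathbf b$.

Our proof needs none of these steps. The witness is defined outright, without reference to its own values and without testing whether anything cups. We cut $\omega$ into blocks and let each Turing machine mark at most one point per block, beyond a threshold that depends on its index. The witness is essentially the function "go to the next marked point". The thresholds keep the marks sparse, as in Post's construction of a simple set [9]. The use of running times to represent honest functions is standard, and also occurs in [11].

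Section 2 lists the background, and Section 3 is the whole proof. Sections 4 and 5, which are not needed for Theorem 1, cover the companion results of [11].

## 2. Standard facts

Inequalities between functions are pointwise, and $u^k$ denotes the $k$th iterate of $u$. Number the Turing machines $1,2,3,\dots$ in a standard way. Let $T_e(x)\in\{1,2,\dots,\infty\}$ be the running time of machine $e$ on input $x$. We use the following textbook facts (see [10]).

- The elementary relations are those decidable in elementary time. They are closed under Boolean operations, bounded quantification, and substitution of elementary functions.
- Every unary elementary function is bounded by some $E^c$.
- The relation $T_e(x)=t$ is elementary in $(e,x,t)$.

For honest $u$, the relation $u^n(x)=y$ is elementary in $(n,x,y)$. Indeed, it asserts that there is a set $\{x=z_0<\dots<z_n=y\}$ with $u(z_i)=z_{i+1}$ for all $i<n$, and such a set has a binary code below $2^{y+1}$. In particular, $u^m$ is honest for every $m\ge1$.

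As in [11], we use the basic description of the order on $\mathcal H$.

**Growth theorem** (Kristiansen [5]; see [7, Theorem 2.3]). *For honest $u$ and $v$, we have $\deg(u)\le\deg(v)$ if and only if $u\le v^k$ for some $k$.*

## 3. Proof of Theorem 1

Fix $g\in\mathbf b$ and put $x_n=g^n(0)$, so that $0=x_0<x_1<\cdots$. For any nondecreasing $v$,
$$v(x_n)\ge x_{n+1}\ \text{ for all } n\quad\Longrightarrow\quad g\le v^2. \tag{1}$$
Indeed, if $x_n\le x<x_{n+1}$, then $g(x)\le x_{n+2}\le v(x_{n+1})\le v(v(x))$.

With the convention $E(\infty)=\infty$, define
$$
\begin{aligned}
P_e(x)&=E^{e^2}\bigl(x+T_e(x)\bigr),\\
A&=\{x_n:n\ge0\}\ \cup\ \{P_e(x_n): e\ge1,\ n\ge0,\ P_e(x_n)<x_{n+1}\},\\
f(x)&=\max\bigl(2^x,\ \min\{y\in A:y>x\}\bigr).
\end{aligned}
$$
We show that $\mathbf a=\deg(f)$ works.

**Step 1: $f$ is honest and $\mathbf a\le\mathbf b$.** A number $y$ belongs to $A$ if and only if there are $n,x,e,t\le y$ such that $g^n(0)=x$ and either $y=x$ or
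$$e\ge1,\qquad T_e(x)=t,\qquad E^{e^2}(x+t)=y,\qquad \forall z\le y\ \ g(x)\ne z .$$
So $A$ is elementary, and hence so is the graph of $f$. Clearly $f$ is nondecreasing and $f\ge E$. If $x_n\le x<x_{n+1}$, the next point of $A$ after $x$ is at most $x_{n+1}=g(x_n)\le g(x)$. Thus $f\le g$.

**Step 2: $\mathbf a\ne\mathbf 0$.** Suppose that $f\le E^k$, where $k\ge1$. Then every interval $(x,E^k(x)]$ meets $A$. The interval
$$I_n=\bigl(x_n,\ E^{k^2}(x_n)\bigr]$$
is a disjoint union of $k$ such intervals, so it contains at least $k$ points of $A$.

Every point of $A$ strictly between $x_n$ and $x_{n+1}$ has the form $P_e(x_n)$. Since $P_e(x_n)>E^{e^2}(x_n)$, only the $k-1$ indices $e<k$ can give such a point in $I_n$. So $I_n$ must reach $x_{n+1}$. That is, $E^{k^2}(x_n)\ge x_{n+1}$ for all $n$. By (1), $g\le E^{2k^2}$, contradicting $\mathbf b>\mathbf 0$.

**Step 3: for every honest $u$ there is a $c\ge1$ such that, for all $n$,**
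$$u(x_n)<x_{n+1}\quad\Longrightarrow\quad f(u(x_n))\le E^c(u(x_n)). \tag{2}$$

Let $e$ be the machine that, on input $x$, tests $y=0,1,2,\dots$ until it finds $u(x)=y$. It makes $u(x)+1$ elementary tests, all on numbers at most $u(x)$. So $T_e(x)$ exceeds $u(x)$ and is bounded by an elementary function of $u(x)$. Since $e$ is fixed and $x<u(x)$, there is a $c\ge 1$ with
$$u(x)<P_e(x)\le E^c(u(x))\qquad\text{for all }x.$$
If $u(x_n)<x_{n+1}$, then $\min(P_e(x_n),x_{n+1})$ is a point of $A$ in the interval $\bigl(u(x_n),E^c(u(x_n))\bigr]$. This proves (2).

**Step 4: $\mathbf a\cup\mathbf c\ge\mathbf b$ implies $\mathbf c\ge\mathbf b$.** Take $h\in\mathbf c$ and put $w=\max(f,h)$. We claim that for every $j$ there is an $m\ge1$ such that, for all $n$,
$$h^m(x_n)<x_{n+1}\quad\Longrightarrow\quad w^j(x_n)\le h^m(x_n). \tag{3}$$

For $j=0$, take $m=1$. Suppose that $m$ works for $j$, and take $c$ from Step 3 for $u=h^m$. If $h^{m+c}(x_n)<x_{n+1}$, then also $y:=h^m(x_n)<x_{n+1}$. So (3), (2) and $E\le h$ give
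$$w^{j+1}(x_n)\le w(y)\le\max\bigl(E^c(y),h(y)\bigr)\le h^c(y)=h^{m+c}(x_n).$$
Thus $m+c$ works for $j+1$, and the claim follows.

Now suppose that $\mathbf a\cup\mathbf c\ge\mathbf b$. Choose $j$ with $g\le w^j$, and take $m$ as in (3). Since $w^j(x_n)\ge g(x_n)=x_{n+1}$, the premise of (3) can never hold. So $h^m(x_n)\ge x_{n+1}$ for all $n$, and (1) gives $g\le h^{2m}$. Hence $\mathbf c\ge\mathbf b$.

Finally, Step 4 with $\mathbf c=\mathbf 0$ shows that $\mathbf a\ne\mathbf b$. ∎

## 4. Supplement: honest $\alpha$-elementary degrees

Fix $\alpha=\omega^\delta\le\epsilon_0$ with $\delta>0$. The lattice $\mathcal H_\alpha$ of [8] comes from a coarser reducibility on honest functions, which also allows transfinite iterates $v_\beta$ for $\beta<\alpha$. We need only the following facts from [8], whose definitions and results are recalled in [11, §4].

- For honest $u,v$, we have $\deg_\alpha(u)\le\deg_\alpha(v)$ if and only if $u\le v_\beta$ for some $\beta<\alpha$.
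- Join $\cup$ and meet $\cap$ are induced by $\max$ and $\min$, and $\mathbf 0=\deg_\alpha(E)$.
- By its recursive definition, $v_\beta(x)$ is computable from $\beta$, $x$ and an oracle for $v$.

Shafer sketches anti-cupping for sufficiently large degrees of $\mathcal H_\alpha$, and asks whether it holds for all non-zero degrees. For $\alpha=\epsilon_0$, this follows from his theorem on provability degrees and an isomorphism of Kristiansen (see [11, §4]). We settle the question for every $\alpha$. Here we do use the strategy of Cai [2] and Shafer of discarding refuted partners. The new point is that a finite meet removes the need for largeness.

**Theorem 2.** *Theorem 1 holds with $\mathcal H_\alpha$ in place of $\mathcal H$.*

*Proof.* For an infinite set $S\subseteq\omega$, put
$$F_S(x)=\max\bigl(2^x,\min\{y\in S:y>x\}\bigr).$$
If $S$ is elementary, then $F_S$ is honest, and we write $d(S)=\deg_\alpha(F_S)$. Finite changes to $S$ do not affect $d(S)$. Since $F_{S\cup S'}=\min(F_S,F_{S'})$, we have
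$$d(S\cup S')=d(S)\cap d(S'). \tag{4}$$
Fix $g\in\mathbf b$ and put $G=\{g^n(0):n\ge0\}$. Then $F_G\le g$, and $g\le F_G^2$ by (1). So $d(G)=\mathbf b$.

Let $S_e$ be the set of finite terms of the sequence $s_0=0$, $s_{n+1}=s_n+T_e(s_n)$. The relation $t\in S_e$ is elementary in $(e,t)$, since deciding it requires simulating at most $t$ steps.

Every degree is $d(S_e)$ for some infinite $S_e$. To see this, given an honest $u$, take the machine $e$ of Step 3, so that $u(x)<x+T_e(x)\le E^c(u(x))$. For $s_n\le x<s_{n+1}$ we get
$$F_{S_e}(x)\le E^c(u(x))\qquad\text{and}\qquad u(x)\le s_{n+2}\le F_{S_e}^2(x).$$

Now list all pairs $(e_i,\beta_i)$ with $e_i\ge1$ and $\beta_i<\alpha$ effectively. Uniformly in $i$, consider two searches with an oracle $X$.

- $\mathrm{Start}_i$ seeks, for each $j\le i$, an $x$ with $F_X(x)>E_{\beta_j}(x)$.
- $\mathrm{Stop}_i$ seeks an $x$ with $\bigl(\max(F_X,F_{S_{e_i}})\bigr)_{\beta_i}(x)<g(x)$.

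We adopt the usual convention that a computation of at most $t$ steps queries only numbers below $t$. Define a set $B$ by recursion on $t$. Call $i\le t$ *active at $t$* if, with oracle $B$, $\mathrm{Start}_i$ halts within $t$ steps and $\mathrm{Stop}_i$ does not. Put
$$t\in B\iff t\in G\ \text{ or }\ t\in S_{e_i}\text{ for some $i$ active at $t$}.$$
This is a recursion with an elementary step on the binary code of $B\cap[0,t)$, and that code is less than $2^t$. Elementary functions are closed under bounded recursion, so $B$ is elementary. Since $B\supseteq G$, the degree $\mathbf a=d(B)$ is at most $\mathbf b$. Note that the status of each $i$ is eventually constant.

Suppose that $\mathbf a=\mathbf 0$. Then $F_B\le E_{\beta_j}$ for some $j$, so no $i\ge j$ is ever active. Hence $B$ differs finitely from $G\cup\bigcup_{i\in C}S_{e_i}$, where $C$ is the finite set of those $i$ that are eventually always active and have $S_{e_i}$ infinite. For $i\in C$, the search $\mathrm{Stop}_i$ never halts, so $\mathbf b\le\mathbf a\cup d(S_{e_i})=d(S_{e_i})$. By (4), $\mathbf a\ge\mathbf b$, a contradiction. Thus $\mathbf a>\mathbf 0$, and consequently every $\mathrm{Start}_i$ halts.

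If $\mathbf a\cup\mathbf c\ge\mathbf b$, choose $i$ such that $S_{e_i}$ is infinite, $d(S_{e_i})=\mathbf c$, and $g\le(\max(F_B,F_{S_{e_i}}))_{\beta_i}$. This $i$ is eventually always active, so $B$ contains all but finitely many points of $S_{e_i}$. By (4), $\mathbf a\le\mathbf c$, and so $\mathbf c\ge\mathbf b$. Taking $\mathbf c=\mathbf 0$ shows that $\mathbf a\ne\mathbf b$. ∎

## 5. Supplement: degrees of relative provability

Let $T\supseteq\mathrm I\Sigma_1$ be a consistent, recursively axiomatizable theory of arithmetic, and let $T^+$ be $T$ plus all true $\Pi_1$ sentences. Over $\mathrm I\Sigma_1$, every $\Pi_2$ sentence is equivalent to a sentence $\mathrm{tot}(e)$ saying that machine $e$ is total. So Cai's lattice $\mathcal P_{T^+}$ (see [1, 11]) can be described as the true $\Pi_2$ sentences modulo $T^+$-provable equivalence. Stronger sentences are higher, and join is conjunction.

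The next theorem is due to Shafer [11, Theorem 5.2 and Corollary 5.3], extending Cai [2]. We derive it from a variant of the classical fixed point for partially conservative sentences (Guaspari [3]; see also Hájek [4]).

**Theorem 3.** *Theorem 1 holds with $\mathcal P_{T^+}$ in place of $\mathcal H$.*

*Proof.* Let $\gamma$ represent $\mathbf b>\mathbf 0$, and put $U=T+\neg\gamma$. Then $U^+=T^++\neg\gamma$ is consistent. Choose formulas as follows.

- $\mathrm{Pr}(p,\sigma)$ is $\Pi_1$ and says that $p$ codes a true $\Pi_1$ sentence $\pi$ and a $U$-proof of $\pi\to\sigma$.
- $R(q,e,\sigma)$ is $\Sigma_1$ and says that $q$ is a $U$-proof of $\neg(\sigma\wedge\mathrm{tot}(e))$.
- $H(e,x)$ is the natural $\Sigma_1$ formula saying that machine $e$ halts on all inputs at most $x$.

The theory $T^+$ decides every numerical instance of these formulas correctly. By the diagonal lemma, there is a sentence $\psi$ such that $\mathrm I\Sigma_1$ proves
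$$\psi\ \leftrightarrow\ \forall p\,\forall x\,\Bigl[\mathrm{Pr}(p,\ulcorner\psi\urcorner)\to\exists e,q<p\ \bigl(R(q,e,\ulcorner\psi\urcorner)\wedge H(e,x)\bigr)\Bigr]. \tag{5}$$
The right side is $\Pi_2$ up to provable equivalence.

We first show that $U^+\nvdash\psi$. Otherwise $\mathrm{Pr}(p,\ulcorner\psi\urcorner)$ holds for some $p$. Let $C$ be the set of $e<p$ for which $R(q,e,\ulcorner\psi\urcorner)$ holds for some $q<p$. By (5), $U^+$ proves $\forall x\bigvee_{e\in C}H(e,x)$. It also proves $\neg\mathrm{tot}(e)$ for each $e\in C$. Taking $x$ above a divergent input for each of these finitely many machines gives a contradiction in $U^+$.

Hence the true sentence $\psi\vee\gamma$ has a degree $\mathbf a$ with $\mathbf 0<\mathbf a\le\mathbf b$.

Suppose that $\varphi$ represents $\mathbf c$ and that $\mathbf a\cup\mathbf c\ge\mathbf b$. Then $U\vdash\neg(\psi\wedge\varphi\wedge\pi)$ for some true $\Pi_1$ sentence $\pi$. Choose $e$ with $T\vdash\mathrm{tot}(e)\leftrightarrow(\varphi\wedge\pi)$, and then $q$ with $R(q,e,\ulcorner\psi\urcorner)$.

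Since $U^+\nvdash\psi$, the theory $T^+$ refutes $\mathrm{Pr}(p,\ulcorner\psi\urcorner)$ for each of the finitely many $p\le\max(e,q)$. In $T^++\varphi$, the pair $e,q$ witnesses the right side of (5) for all larger $p$. So $T^++\varphi$ proves $\psi$, and therefore proves $\gamma$. Thus $\mathbf c\ge\mathbf b$. Again, $\mathbf c=\mathbf 0$ shows that $\mathbf a\ne\mathbf b$. ∎

## References

1. M. Cai, *Degrees of relative provability*, Notre Dame J. Formal Logic 53 (2012), 479–489.
2. M. Cai, *Higher unprovability*, as cited in [11].
3. D. Guaspari, *Partially conservative extensions of arithmetic*, Trans. Amer. Math. Soc. 254 (1979), 47–68.
4. P. Hájek, *Partial conservativity revisited*, Comment. Math. Univ. Carolin. 28 (1987), 679–690.
5. L. Kristiansen, *Information content and computational complexity of recursive sets*, in Gödel '96, Lecture Notes in Logic 6, Springer, 1996.
6. L. Kristiansen, *Subrecursive degrees and fragments of Peano arithmetic*, Arch. Math. Logic 40 (2001), 365–397.
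7. L. Kristiansen, R. Lubarsky, J.-C. Schlage-Puchta and A. Weiermann, *On the structure of honest elementary degrees*, in The Infinity Project, Centre de Recerca Matemàtica, 2012.
8. L. Kristiansen, J.-C. Schlage-Puchta and A. Weiermann, *Streamlined subrecursive degree theory*, Ann. Pure Appl. Logic 163 (2012), 698–716.
9. E. L. Post, *Recursively enumerable sets of positive integers and their decision problems*, Bull. Amer. Math. Soc. 50 (1944), 284–316.
10. H. E. Rose, *Subrecursion: Functions and Hierarchies*, Oxford University Press, 1984.
11. P. Shafer, *Honest elementary degrees and degrees of relative provability without the cupping property*, Ann. Pure Appl. Logic 168 (2017), 1017–1031. Statement numbers refer to arXiv:1604.06592 (April 2016).
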